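# Complete ionization of the driven delta well from conservation of probability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Costin, Lebowitz and Rokhlenko proved that a one-dimensional delta well with sinusoidally oscillating strength ionizes completely, for every frequency and every nonzero amplitude. We give a short proof that works on finite time intervals and uses only conservation of the $L^2$ norm, Cauchy–Schwarz and Plancherel. The same argument covers finite sums of incommensurate harmonics, and it is stable under small nonperiodic perturbations of the forcing.

## 1. Introduction

### 1.1 The theorem

In the units of [1] ($\hbar=2m=g/2=1$), the model is

$$
i\psi_t=-\psi_{xx}-2a(t)\,\delta(x)\,\psi,\qquad \psi(\cdot,0)=\psi_0,\qquad x\in\mathbb R,\ t\ge0. \tag{1}
$$

For $a\equiv1$ there is one bound state, $e^{-|x|}$, with energy $-1$. Its amplitude at time $t$ is

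$$
\theta(t)=e^{-it}\int_{\mathbb R}e^{-|x|}\psi(x,t)\,dx .
$$

**Theorem 1** (Costin–Lebowitz–Rokhlenko [1]). *Let $a(t)=1+r\sin\omega t$, with $r\in\mathbb R\setminus\{0\}$ and $\omega>0$, and let $\psi_0=e^{-|x|}$. Then $|\theta(t)|^2\to0$ as $t\to\infty$.*

### 1.2 Previous proofs

The proofs known to me all reduce (1) to a Volterra equation and take its Laplace transform. This gives an infinite recurrence depending on a complex parameter. They then solve the recurrence, establish the regularity of the solution up to the imaginary axis, and invert the transform.

* The original proof [1] (see also [2]) constructs two solutions of the homogeneous recurrence by continued fractions and finds their asymptotics. It then shows that their Wronskian does not vanish and checks that an apparent pole cancels.
* Costin, Costin, Lebowitz and Rokhlenko [3] use the analytic Fredholm alternative instead, with separate arguments for the pole, the branch points and the resonant case $1/\omega\in\mathbb N$. Their theorem covers general initial states and generic periodic forcing, including periodic trigonometric polynomials. They also give smooth periodic forcings for which ionization fails.
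* Costin, Costin and Lebowitz [4] simplify the treatment of the pole in the Fredholm argument. This is the simplest earlier route I know. They go on to obtain a full large-time expansion of $\theta$.

The Laplace transform scheme has also been applied to point interactions in dimensions three [5] and two [6].

### 1.3 What is new

We prove directly that $\psi(0,\cdot)\in L^2(0,\infty)$, by an estimate on $[0,T]$ that is uniform in $T$. A short argument then gives $\theta\to0$.

The recurrence appears only as an identity between functions that already exist, and it is never solved. The proof of Theorem 1 therefore needs no Volterra equation, continued fractions, compact operators, analytic continuation or Laplace inversion. Resonant frequencies need no separate treatment. Section 2 contains the whole proof.

Since periodicity is not used, the method gives more. Write $\|\cdot\|$ for the norm of $L^2(\mathbb R)$ and $\|\cdot\|_I$ for that of $L^2(I)$.

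**Theorem 2.** *Let $a_0(t)=\sum_{j=1}^n c_je^{i\nu_jt}$ be real-valued and nonconstant, with arbitrary real frequencies $\nu_j$. There are $\varepsilon_0,C>0$, depending only on $a_0$, such that the following hold for every real $a\in C^1(\mathbb R)$ with $\sup|a-a_0|\le\varepsilon_0$.*

*(i) For every $\psi_0\in H^1(\mathbb R)$, $\displaystyle\int_0^\infty|\psi(0,t)|^2dt\le C\|\psi_0\|^2$.*

*(ii) For every $\psi_0\in L^2(\mathbb R)$ and every bounded interval $J$, $\|\psi(\cdot,t)\|_J\to0$ as $t\to\infty$.*

For the periodic forcings treated in [3], conclusion (ii) is stated in a remark there. I have not found Theorem 2 in the literature for incommensurate frequencies or for nonperiodic perturbations. The method does not give the pointwise decay rates of [2, 4], which are not part of Theorem 1.

### 1.4 Sources of ideas

The induction in Lemma 4 is a quantitative version of an observation in [1, Proposition 5]: a solution of the homogeneous recurrence that vanishes at large positive energies vanishes identically. Identity (4) is what Fokas's method calls a global relation [7]; see [8] for point potentials. The substitution $\lambda=k^2$ behind (6) is the one used for the one-dimensional Kato smoothing estimate [9]. No result from these papers is used in the proofs.

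## 2. Proof of Theorem 1

### The basic identity

We quote only the well-posedness of (1), which is needed to state the theorem and is also presupposed in [1].

> **Well-posedness** ([10, Theorem 1.1]). If $a\in C^1(\mathbb R)$ is real and $\psi_0\in H^1(\mathbb R)$, then (1) has a unique solution $\psi\in C([0,\infty);H^1)\cap C^1([0,\infty);H^{-1})$. The map $\psi_0\mapsto\psi(\cdot,t)$ extends to a unitary operator on $L^2(\mathbb R)$.

This holds equally for $a\equiv1$, so it says nothing about ionization.

Throughout this section, $a$ is real, bounded and $C^1$, and $A>0$ is a bound for $|a|$. The initial state is any $\psi_0\in H^1$ with $\|\psi_0\|=1$, so $\|\psi(\cdot,t)\|=1$ for all $t$. Put

$$
q(t)=\psi(0,t),\qquad b_\kappa(t)=\int_{\mathbb R}e^{-\kappa|x|}\psi(x,t)\,dx\quad(\operatorname{Re}\kappa>0).
$$

The function $q$ is continuous, and $|\theta|=|b_1|$.

Test (1) against $\varphi=e^{-\kappa|x|}\in H^1$. Since $-\varphi''=-\kappa^2\varphi+2\kappa\delta$, we get $i\,b_\kappa'=-\kappa^2b_\kappa+2(\kappa-a)q$. Equivalently,

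$$
\frac{d}{dt}\Big(e^{-i\kappa^2t}\,b_\kappa(t)\Big)=2i\,\big(a(t)-\kappa\big)\,q(t)\,e^{-i\kappa^2t}. \tag{2}
$$

Fix $T>0$ and define, for $\lambda\in\mathbb C$,

$$
Q(\lambda)=\int_0^Te^{i\lambda t}q(t)\,dt,\qquad P(\lambda)=\int_0^Te^{i\lambda t}a(t)q(t)\,dt .
$$

By Plancherel,

$$
\|Q\|^2=2\pi\int_0^T|q|^2dt<\infty,\qquad \|P\|\le A\|Q\|. \tag{3}
$$

Integrating (2) over $[0,T]$ gives

$$
P(-\kappa^2)-\kappa\,Q(-\kappa^2)=\frac1{2i}\Big(e^{-i\kappa^2T}b_\kappa(T)-b_\kappa(0)\Big). \tag{4}
$$

### Step 1. Two consequences of norm conservation

**Lemma 3.** *For every $T>0$,*

$$
\big|P(\lambda)-|\lambda|^{1/2}Q(\lambda)\big|\le|\lambda|^{-1/4}\qquad(\lambda<0), \tag{5}
$$

$$
\int_0^\infty\Big(\lambda^{-1/2}|P(\lambda)|^2+\lambda^{1/2}|Q(\lambda)|^2\Big)\,d\lambda\le4\pi . \tag{6}
$$

*Proof.* For real $\kappa>0$, Cauchy–Schwarz gives $|b_\kappa(t)|\le\|e^{-\kappa|x|}\|=\kappa^{-1/2}$. So (4) with $\kappa=|\lambda|^{1/2}$ gives (5).

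Next take $\kappa=\sigma+ik$ with $\sigma>0$ and $k\in\mathbb R$. As a function of $k$, $b_{\sigma+ik}(t)$ is the Fourier transform of

$$
\mathbf 1_{x>0}\,e^{-\sigma x}\big(\psi(x,t)+\psi(-x,t)\big),
$$

whose squared norm is at most $2$. Hence $\int_{\mathbb R}|b_{\sigma+ik}(t)|^2dk\le4\pi$.

Since $|e^{-i\kappa^2T}|=e^{2\sigma kT}$, the right side of (4) has norm at most $\sqrt{4\pi}\,e^{2\sigma KT}$ in $L^2([-K,K],dk)$, for every $K>0$. The left side of (4) is continuous in $\kappa\in\mathbb C$, so letting $\sigma\downarrow0$ gives

$$
\int_{-K}^K\big|P(k^2)-ik\,Q(k^2)\big|^2dk\le4\pi .
$$

Expand the square. The cross term is odd in $k$ and integrates to zero. Substituting $\lambda=k^2$ and letting $K\to\infty$ gives (6). ∎

It follows that for every bounded interval $I$ there is a constant $C_I$, depending only on $I$, such that

$$
\|P\|_I\le C_I\big(1+\|Q\|_I\big). \tag{7}
$$

Indeed, on $I\cap(0,\infty)$ use (6). On $I\cap(-\infty,0)$ use (5) and the fact that $|\lambda|^{-1/4}$ is locally square integrable.

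### Step 2. The value at the origin is square integrable in time

This is the only step that uses the form of $a$.

**Lemma 4.** *If $a(t)=1+r\sin\omega t$ with $r\ne0$ and $\omega>0$, then $q\in L^2(0,\infty)$.*

*Proof.* For this $a$ we have $P(\lambda)=Q(\lambda)+\frac r{2i}\big(Q(\lambda+\omega)-Q(\lambda-\omega)\big)$. Since $r\neq0$,

$$
Q(\lambda-\omega)=Q(\lambda+\omega)+\frac{2i}{r}\big(Q(\lambda)-P(\lambda)\big). \tag{8}
$$

Call $s\in\mathbb R$ *good* if $\|Q\|_{(s,\infty)}$ is bounded independently of $T$. By (6), $s=1$ is good.

Suppose $s$ is good, and let $I=(s,s+\omega)$. By (8) and (7),

$$
\|Q\|_{(s-\omega,s)}\le\Big(1+\frac2{|r|}\Big)\|Q\|_{(s,\infty)}+\frac{2C_I}{|r|}\big(1+\|Q\|_{(s,\infty)}\big).
$$

So $s-\omega$ is good. By induction, every real $s$ is good.

For $\lambda<-4A^2$, divide (5) by $|\lambda|^{1/2}$ to get

$$
|Q(\lambda)|\le\frac{|P(\lambda)|}{2A}+|\lambda|^{-3/4}.
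$$

Take $L^2$ norms over $(-\infty,-4A^2)$, use $\|P\|\le A\|Q\|$, and add the contribution of the rest of the line:

$$
\|Q\|\le\tfrac12\|Q\|+A^{-1/2}+\|Q\|_{(-4A^2,\infty)}. \tag{9}
$$

Since $\|Q\|$ is finite and $-4A^2$ is good, (9) bounds $\|Q\|$ independently of $T$. By (3), $q\in L^2(0,\infty)$. ∎

### Step 3. Decay

When $\mu$ is close to $\kappa$, the amplitudes $b_\mu$ and $b_\kappa$ stay close for all time. Once $q$ has died out, they rotate at different frequencies. These two facts are compatible only if both amplitudes are small.

**Lemma 5.** *If $q\in L^2(0,\infty)$, then $b_\kappa(t)\to0$ as $t\to\infty$, for every $\kappa>0$.*

*Proof.* For any fixed $\mu,\tau>0$, identity (2) and Cauchy–Schwarz give

$$
\big|b_\mu(t+\tau)-e^{i\mu^2\tau}b_\mu(t)\big|\le2(A+\mu)\sqrt\tau\,\|q\|_{(t,\infty)}\longrightarrow0\qquad(t\to\infty). \tag{10}
$$

Fix $\mu>\kappa$ and choose $\tau=\pi/(\mu^2-\kappa^2)$, so that $e^{i\mu^2\tau}=-e^{i\kappa^2\tau}$. Let $D=b_\kappa-b_\mu$. Applying (10) to both $b_\kappa$ and $b_\mu$ gives

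$$
e^{-i\kappa^2\tau}D(t+\tau)=b_\kappa(t)+b_\mu(t)+o(1).
$$

Adding $D(t)$ to both sides, we obtain

$$
2b_\kappa(t)=D(t)+e^{-i\kappa^2\tau}D(t+\tau)+o(1).
$$

By Cauchy–Schwarz, $|D|\le\|e^{-\kappa|x|}-e^{-\mu|x|}\|$ at all times. Therefore

$$
\limsup_{t\to\infty}|b_\kappa(t)|\le\big\|e^{-\kappa|x|}-e^{-\mu|x|}\big\| .
$$

The right side tends to $0$ as $\mu\downarrow\kappa$. ∎

The state $\psi_0=e^{-|x|}$ lies in $H^1$ and has norm $1$. Lemmas 4 and 5 give $|\theta(t)|=|b_1(t)|\to0$. **This proves Theorem 1.** ∎

## 3. Proof of Theorem 2

This section is not needed for Theorem 1. Lemmas 3 and 5 and inequalities (7) and (9) hold for every real bounded $C^1$ function $a$. So for part (i), only the induction in Lemma 4 has to be adapted.

**Proof of (i).** Normalize $\|\psi_0\|=1$. Assume $\varepsilon:=\sup|a-a_0|\le1$, and take $A=1+\sup|a_0|$.

We may suppose that $\nu_1<\dots<\nu_n$ and that all $c_j\ne0$. Since $a_0$ is real, its set of frequencies is symmetric about $0$. Since it is also nonconstant, $n\ge2$ and $\nu_1<0$. Put

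$$
d=\min(|\nu_1|,\ \nu_2-\nu_1)>0 .
$$

In place of (8) we have

$$
c_1Q(\lambda+\nu_1)=P(\lambda)-\sum_{j\ge2}c_jQ(\lambda+\nu_j)-E(\lambda), \tag{11}
$$

where $E(\lambda)=\int_0^Te^{i\lambda t}(a-a_0)q\,dt$. By Plancherel, $\|E\|\le\varepsilon\|Q\|$.

Now call $s$ *good* if

$$
\|Q\|_{(s,\infty)}\le B_s\big(1+\varepsilon\|Q\|\big)
$$

with a constant $B_s>0$ depending only on $s$ and $a_0$. By (6), $s=1$ is good.

Suppose $s$ is good, and let $I=(s-d-\nu_1,\ s-\nu_1)$. Then $I+\nu_1=(s-d,s)$. By the choice of $d$, the intervals $I$ and $I+\nu_j$ for $j\ge2$ lie in $(s,\infty)$. Taking $L^2(I)$ norms in (11) and using (7) shows that $s-d$ is good. Hence every real $s$ is good.

With $B=B_{-4A^2}$, inequality (9) gives

$$
\|Q\|\le\big(\tfrac12+B\varepsilon\big)\|Q\|+A^{-1/2}+B .
$$

Set $\varepsilon_0=\min(1,1/(4B))$. For $\varepsilon\le\varepsilon_0$ we get $\|Q\|\le4(A^{-1/2}+B)$ for every $T$. By (3), this proves (i).

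**Proof of (ii).** By unitarity and density, we may assume that $\psi_0$ is a Schwartz function of norm $1$. The free evolution $e^{iT\partial_x^2}\psi_0$ is then $O(T^{-1/2})$ uniformly in $x$. So it suffices to treat

$$
v_T=\psi(\cdot,T)-e^{iT\partial_x^2}\psi_0 .
$$

With $\hat f(k)=\int e^{-ikx}f(x)\,dx$, equation (1) reads $i\hat\psi_t=k^2\hat\psi-2aq$. Hence

$$
\hat v_T(k)=2i\,e^{-ik^2T}P(k^2).
$$

Thus $v_T$ is even and $\|v_T\|\le2$. Moreover,

$$
\int_{\mathbb R}|k|\,|\hat v_T(k)|^2dk=4\int_0^\infty|P(\lambda)|^2d\lambda\le4A^2\|Q\|^2 .
$$

By (i), the family $(v_T)$ is bounded in $H^{1/2}(\mathbb R)$. By Rellich's theorem it is therefore precompact in $L^2(J)$.

Lemma 5 and the decay of the free evolution give $\int e^{-\kappa|x|}v_T\,dx\to0$ for every $\kappa>0$. The functions $e^{-\kappa|x|}$ span a dense subspace of the even functions in $L^2(\mathbb R)$, by injectivity of the Laplace transform. So $v_T\to0$ weakly in $L^2(\mathbb R)$. Together with precompactness, this gives $\|v_T\|_J\to0$. ∎

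**Remark.** The induction uses that $a_0$ has a lowest frequency, separated from the others. Some hypothesis on the forcing is necessary, as the non-ionizing periodic example of [3, Theorem 2] shows. That example contains every nonzero harmonic, so it has no lowest frequency.
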